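\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\GeV}{\,{\rm GeV}}
\begin{document}

\begin{titlepage}
\begin{center}
{\large\bf Tadpole-free hybrid inflation in high-scale supersymmetry}
\vskip 1cm
Claude. Autonomous unpublished manuscript
\end{center}
\vskip 1cm
\begin{abstract}
Supergravity adds to $F$-term hybrid inflation a linear term proportional to the gravitino mass. We show that this tadpole vanishes at tree level, however the moduli are stabilized, if the linear superpotential belongs entirely to a heavy supersymmetry breaking singlet that also couples to the waterfall fields. The field content and superpotential remain those of hybrid inflation with a Polonyi field. A tadpole then requires two Yukawa couplings and a loop, and stays subdominant for soft terms up to about $10^{12}$\,GeV. With a shift-symmetric inflaton and CP invariance it is absent to all orders, and the observed spectral index is obtained for $m_{3/2}\simeq10^{12}$\,GeV. In the LARGE volume scenario the tree-level tadpole vanishes to all orders in the inverse volume, and a Heisenberg symmetry removes the inflaton mass as well. The volume modulus remains stabilized during inflation if the ratio of the two Yukawa couplings is below $0.54$.
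\end{abstract}
\end{titlepage}

\section{Introduction}

Measurements of the cosmic microwave background (CMB) show nearly scale-invariant density perturbations, as expected from slow-roll inflation. Their amplitude is $A_s\simeq2.1\times10^{-9}$~\cite{Planck}. A recent combined analysis finds the spectral index $n_s=0.9701\pm0.0034$, or $0.9742\pm0.0030$ when baryon acoustic oscillation data are included~\cite{SPT}.

Supersymmetric hybrid inflation~\cite{hybrid} relates this amplitude to a symmetry breaking near the unification scale. It is, however, sensitive to the breaking of supersymmetry (SUSY) in the present vacuum. The linear superpotential of the inflaton interferes with the constant that cancels the vacuum energy, and produces a tadpole proportional to $m_{3/2}$~\cite{BCD,NTY}. For a heavy gravitino the tadpole overwhelms the radiative slope of the potential~\cite{NTY,BDKS}.

Higaki, Jeong and Takahashi~\cite{HJT} showed that the tadpole can be cancelled by tuning the couplings of a SUSY breaking singlet, and that it vanishes in no-scale supergravity. They also found that moduli stabilization brings it back. In the LARGE volume scenario (LVS)~\cite{LVS} its coefficient is $\zeta m_{3/2}/\V$, where $\V$ is the volume and $\zeta$ lies between $1/\ln\V$ and unity. Their most favorable case needs a ten percent tuning, and the others need $\zeta$ to be suppressed by several orders of magnitude.

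Other approaches change the setting. One can add a sector that generates the constant superpotential only after inflation~\cite{KKNY,SY}, multiply the inflaton and moduli superpotentials~\cite{DP}, or turn to $D$-term inflation~\cite{DS}. A no-scale model with $m_{3/2}\sim10^{9}$--$10^{10}$\,GeV was given in Ref.~\cite{WHL}. Closest to our construction is tribrid inflation~\cite{tribrid}, in which an additional driving field carries the $F$-term and a symmetry protects the inflaton. Mooij and Postma~\cite{MP} coupled such a model to a modulus. They found that the driving field is displaced by its own tadpole, and that their model needs a tuned moduli sector with $m_{3/2}$ below the Hubble scale $H$.

In this letter we show that the tadpole can be removed without new fields and without tuning. The driving field is the singlet that breaks SUSY today, and the waterfall cancels only part of its $F$-term. The symmetry that protects the inflaton is then broken collectively, an idea used in other inflation models in Ref.~\cite{collective}. Hybrid inflation has been placed inside SUSY breaking sectors before~\cite{susyinf}, with an inflaton that carries an $F$-term. Here it has none until inflation ends.

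We obtain $\zeta=0$ at tree level for any moduli stabilization and any uplifting sector that respect this symmetry, and we compute the one-loop remainder. We then work out two examples. The first has $m_{3/2}\simeq10^{12}$\,GeV and the observed $n_s$. The second is an LVS model with $m_{3/2}\sim10^{14}$\,GeV, in which the stability of the volume reduces to an inequality between two Yukawa couplings.

\section{Tadpole cancellation by collective breaking}
\label{sec:2}

We set $M_P=1$. The conventional model has
\begin{equation}
W=g\Phi'(M^2-\Psi\bar\Psi)+\mu'Z'+w ,
\label{conv}
\end{equation}
where $\Phi'$ is the inflaton and $Z'$ breaks SUSY. If the kinetic terms are minimal and $Z'$ is held near the origin by a term $-|Z'|^4/\Lambda^2$ in the K\"ahler potential, then
\begin{equation}
V\supset-2m_{3/2}\,gM^2(\Phi'+\Phi'^*).
\label{convtad}
\end{equation}
No phase symmetry can forbid this term, since $gM^2\Phi'$ and $w$ both appear in $W$ and so have equal charges.

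We consider instead
\begin{equation}
W=W_h-(\kappa\Phi+\lambda Z)\Psi\bar\Psi,\qquad W_h=\mu Z+w(T),
\label{W}
\end{equation}
with $\kappa,\lambda,\mu>0$. Here $T$ stands for any set of moduli, $\Phi$ is the inflaton, and $Z$ is stabilized by $K\supset-|Z|^4/\Lambda^2$ with $\Lambda\ll1$, as in Ref.~\cite{Kitano}. There are $\N$ pairs of waterfall fields. For numerical values we take $\N=2$, with $\Psi$ and $\bar\Psi$ doublets of an SU(2) gauge group. The vacuum manifold is then $S^3$, so no strings or monopoles form. We define
\begin{equation}
g^2=\kappa^2+\lambda^2,\qquad\theta=\frac\lambda\kappa,\qquad M^2=\frac{\lambda\mu}{g^2}.
\end{equation}
The unitary rotation $\Phi'=(\kappa\Phi+\lambda Z)/g$, $Z'=(\kappa Z-\lambda\Phi)/g$ turns (\ref{W}) into (\ref{conv}) with $\mu'=\kappa\mu/g$. The two models therefore differ only in the direction on which the quartic term acts.

Our choice of direction follows from a symmetry. We assume that $K$ and $W_h$ are invariant under a group $G$ acting on $\Phi$, which is broken only by the coupling $\kappa$. The simplest case is U(1)$_\Phi$, the phase rotation of $\Phi$ alone. A symmetry of this kind is also assumed in Ref.~\cite{HJT}, where it is broken by the $M^2$ term.

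Consider the inflationary valley $\Psi=\bar\Psi=0$. By gauge invariance, $K$ has no term linear in the waterfall fields. The Yukawa terms in $W$ vanish on the valley together with their first derivatives, and so do the SU(2) $D$-terms. The tree-level potential on the valley is thus the one computed from $K|_{\Psi=\bar\Psi=0}$ and $W_h$, and it is exactly invariant under $G$. For U(1)$_\Phi$,
\begin{equation}
V_{\rm tree}=V(Z,Z^*,T,T^*,|\Phi|^2).
\label{tree}
\end{equation}
This holds at every value of $Z$ and $T$, so it survives when they are integrated out. There is no tadpole for any $w(T)$, for any invariant correction to $K$, or for any further uplifting sector under which $\Phi$ is neutral.

It is instructive to see how (\ref{convtad}) is cancelled in the primed basis. With minimal kinetic terms and constant $w$, the linear terms and the quartic term give
\begin{equation}
V\supset\frac{4\mu^2}{\Lambda^2}|Z|^2-2w\mu(Z+Z^*),\qquad Z=\frac{\kappa Z'+\lambda\Phi'}{g}.
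\label{relax}
\end{equation}
This contains (\ref{convtad}), but it depends on only one combination of fields. When $Z'$ relaxes to its minimum, the force on $\Phi'$ vanishes with it. The equation of motion of the singlet thus replaces the tuning of its couplings in Ref.~\cite{HJT}. The field $Z$ has mass $2\mu/\Lambda$ and $\langle Z\rangle=w\Lambda^2/2\mu$. We take it much heavier than $H$, with $\theta\langle Z\rangle\ll M$, and set $Z=0$ from now on.

Next we follow the waterfall. For canonically normalized fields, and soft terms small compared with $\kappa M$, the potential is
\begin{align}
V&=V_h-\mu^2+|\mu-\lambda\Psi\bar\Psi|^2+\kappa^2|\Psi\bar\Psi|^2
+\kappa^2|\Phi|^2(|\Psi|^2+|\bar\Psi|^2)+V_D\nonumber\\
&=V_h-\frac{\theta^2\mu^2}{1+\theta^2}+g^2|\Psi\bar\Psi-M^2|^2
+\kappa^2|\Phi|^2(|\Psi|^2+|\bar\Psi|^2)+V_D ,
\label{waterfall}
\end{align}
where $V_h$ is the hidden sector potential, which includes the uplift $\mu^2$. The valley becomes unstable at $\kappa^2|\Phi|^2=\lambda\mu$, and the minimum is at $\Phi=0$, $\Psi\bar\Psi=M^2$. There $|F_Z|=\mu/(1+\theta^2)$ is still nonzero. The mass terms of the singlets, $4|F_Z|^2|Z|^2/\Lambda^2+2M^2|\kappa\Phi+\lambda Z|^2$, are positive definite.

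The waterfall thus lowers the uplift from $\mu^2$ to $\mu^2/(1+\theta^2)$, and we tune the cosmological constant to zero with the latter value. Inflation perturbs the moduli potential by a fraction $\theta^2$ of the uplift. Any nondegenerate minimum of that potential therefore persists during inflation if $\theta$ is small enough.

We now turn to radiative corrections. The non-renormalization theorem forbids a perturbative term linear in $\Phi$ in $W$. A kinetic mixing $\Phi Z^*$ is harmless, because the shift $\Phi\to\Phi+{\rm const}\times Z$ removes it and only changes $\lambda$. More generally, a vacuum diagram that violates $G$ must contain a $\kappa$ vertex, and hence a closed loop of waterfall fields. If $\lambda=0$, a rotation of $\Phi$ can be compensated by a common phase rotation of $\Psi$ and $\bar\Psi$, which we take to be a symmetry of $K$. The breaking of U(1)$_\Phi$ is therefore collective: a tadpole needs both $\kappa$ and $\lambda$, and a loop.

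To find its size, write the mass terms of the waterfall scalars as
\begin{equation}
(|m|^2+m_s^2)(|\Psi|^2+|\bar\Psi|^2)-(B\Psi\bar\Psi+{\rm h.c.}),\qquad B=B_0+Am .
\end{equation}
Here $m=\kappa\Phi$ is the fermion mass, $B_0=\lambda\mu$, and $m_s^2$ and $A$ are soft terms. The one-loop potential~\cite{CW} is
\begin{equation}
V_1=\frac{\N}{32\pi^2}\Big[\sum_\pm h(|m|^2+m_s^2\pm|B|)-2h(|m|^2)\Big],
\end{equation}
with $h(y)=y^2[\ln(y/Q^2)-3/2]$, where $Q$ is the scale at which $G$ is imposed on $K$. We expand for $|m|^2\gg|B|\gg|m_s^2|$, using $h'=-2y(L+1)$ and $h''=-2L$ with $L=\ln(Q^2/|m|^2)$. This gives
\begin{equation}
V_1=-\frac{\N}{16\pi^2}\Big[B_0^2L+B_0L\,(Am+{\rm c.c.})+|m|^2\big(|A|^2L+2m_s^2(L+1)\big)\Big].
\label{V1}
\end{equation}
We assume that threshold corrections at $Q$ feel SUSY breaking no more strongly than the soft terms do, so that they amount to shifts of $L$ of order unity.

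The first term of (\ref{V1}) is the usual logarithmic slope. The second is the remaining tadpole. For $L\ge1$, the ratio $R$ of its gradient to that of the first term obeys
\begin{equation}
R\le\frac{L|A||m|}{B_0}.
\label{R}
\end{equation}
The loop factor has dropped out. For the conventional tadpole (\ref{convtad}), the same ratio is $(16\pi^2/\N g^2)\,2m_{3/2}|m|/B_0$, with $m=g\Phi'$ and $B_0=g^2M^2$.

The CMB fixes $B_0/|m|$. Suppose that the tree-level valley is flat at height $V_0$, as it is in both examples below, and that the tadpole is negligible. Treating $L$ as constant in the last term of (\ref{V1}), we have for $\phi=\sqrt2|\Phi|$
\begin{equation}
V=V_0\Big(1+\alpha\ln\phi-\frac\beta2\phi^2\Big),\qquad
\alpha=\frac{\N g_e^2}{8\pi^2},\qquad
\beta=\frac{\N\kappa^2\tilde m^2L}{16\pi^2V_0},
\label{Vinf}
\end{equation}
where $g_e^2=B_0^2/V_0$ and $\tilde m^2=2m_s^2+|A|^2$. If the moduli do not move, $g_e=g$. This form of potential was studied in Ref.~\cite{BKS}, with $\beta$ supplied by a quartic term in $K$. Its dependence on waterfall soft masses was noted in Ref.~\cite{MP}.

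The slow-roll equation in terms of the remaining e-folds is $d\phi^2/dN=2\alpha-2\beta\phi^2$. Let $N_e$ be their number at horizon exit and $b=2\beta N_e$. Neglecting the value of $\phi$ at the end of inflation, we find $\phi_*^2=(\alpha/\beta)(1-e^{-b})$. Then $A_s=V^3/12\pi^2V'^2$ and $1-n_s=d\ln A_s/dN_e$ give
\begin{equation}
A_s=\frac{V_0N_e}{6\pi^2\alpha}\,\frac{e^b(e^b-1)}{b},\qquad
1-n_s=\frac1{N_e}\Big(2b+\frac b{e^b-1}\Big).
\label{obs}
\end{equation}
Eliminating $V_0$, we obtain at horizon exit
\begin{equation}
\frac{B_0}{|m|}=\frac{b\,m_*}{e^b-1},\qquad
L\tilde m^2=\frac{b^2\,m_*^2}{e^b(e^b-1)},
\label{mtilde}
\end{equation}
where
\begin{equation}
m_*=\frac{g_e}\kappa\frac{\pi\sqrt{6A_s}}{N_e}\simeq1.7\times10^{13}\GeV\times\frac{g_e}{\kappa}\frac{50}{N_e}.
\end{equation}

For $L\simeq16$, the tadpole is therefore subdominant when $|A|\lesssim10^{12}$\,GeV, whatever the overall size of the Yukawa couplings. The conventional model with $g=0.02$ and $\N=2$ requires $m_{3/2}\lesssim4\times10^7$\,GeV.

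Soft terms near this limit also improve the spectral index. For $N_e=50$, the two central values quoted in the introduction correspond to $b=0.32$ and $b=0.19$. By (\ref{mtilde}) they require
\begin{equation}
\tilde m\simeq(1.6\text{--}1.9)\times10^{12}\GeV\times\frac{g_e}\kappa\Big(\frac{16}L\Big)^{1/2}.
\label{tilt}
\end{equation}
The corrections of relative order $1/L$ that we have dropped change $n_s$ by an amount of order $10^{-3}$.

\section{Shift symmetry and LARGE Volume Scenario}
\label{sec:3}

The symmetry U(1)$_\Phi$ removes the tadpole but allows an inflaton mass. Since the argument leading to (\ref{tree}) applies to any $G$, a group that translates $\Phi$ removes the mass too. In the conventional model this fails, because the $M^2$ term breaks such a symmetry on the valley itself.

Our first example makes no use of a no-scale structure. We take a constant $w$ and a shift-symmetric K\"ahler potential~\cite{KYY},
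\begin{equation}
K=\frac12(\Phi+\Phi^*)^2+|Z|^2-\frac{|Z|^4}{\Lambda^2}+|\Psi|^2+|\bar\Psi|^2 .
\end{equation}
With $\Phi=(\varphi+i\phi)/\sqrt2$, the potential on the valley is
\begin{equation}
V=e^{\varphi^2}(\mu^2-3w^2+2w^2\varphi^2).
\end{equation}
It is independent of $\phi$. The partner $\varphi$ sits at zero with mass squared $6H^2+4m_{3/2}^2$, where $m_{3/2}=w$. A vanishing cosmological constant requires $3w^2=\mu^2/(1+\theta^2)$, and hence
\begin{equation}
V_0=g^2M^4,\qquad H=\theta\,m_{3/2}.
\label{Hm}
\end{equation}

To read off the soft terms, expand $V$ to second order in the waterfall fields at $\varphi=0$. The factor $e^K$ contributes $V_0$ to $m_s^2$. The terms $|D_\Psi W|^2+|D_{\bar\Psi}W|^2$ contribute $w^2$ to $m_s^2$ and $2w$ to $A$, and $-3|W|^2$ contributes $-3w$ to $A$. Thus
\begin{equation}
m_s^2=m_{3/2}^2+3H^2,\qquad A=-m_{3/2}.
\end{equation}
If all parameters are real, the theory conserves CP, under which $\phi$ is odd. A tadpole for $\phi$ is then forbidden \emph{to all orders}. In (\ref{V1}) this appears as $Am+{\rm c.c.}=0$.

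For small $\theta$ we may drop terms of order $H^2$ in $m_s^2$, including curvature corrections to the loop.\footnote{Running also feeds the masses of $Z$ and of the SU(2) gaugino into $m_s^2$. We assume that the gaugino is much lighter than the gravitino. The effect of $Z$ is at the percent level for $\Lambda=0.03$ and the couplings used below.} Then $\tilde m^2=3m_{3/2}^2$, so $\beta=\N\kappa^2L/16\pi^2\theta^2$ is positive, as the data require. From (\ref{tilt}),
\begin{equation}
m_{3/2}\simeq1\times10^{12}\GeV .
\end{equation}

As an illustration, take $\kappa=0.02$, $\lambda=0.0035$, $Q=M_P$ and $N_e=50$. Then $L\simeq15.5$ and $b\simeq0.26$, and (\ref{obs}) gives
\begin{equation}
n_s\simeq0.972,\qquad M\simeq6\times10^{15}\GeV,\qquad m_{3/2}\simeq1.1\times10^{12}\GeV,
\end{equation}
with $H\simeq1.9\times10^{11}$\,GeV. The soft terms are a hundred times smaller than $\kappa M$, as assumed in (\ref{waterfall}). Horizon exit occurs at $\phi_*\simeq0.030$, well above the critical value $0.004$. The inflaton must start below the maximum of the potential at $\phi\simeq0.06$, but need not start close to it.

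We next consider the LVS. For the K\"ahler potential of Ref.~\cite{HJT}, with arbitrary $\alpha'$-corrections to the matter metric, (\ref{tree}) already gives $\zeta=0$. To control the inflaton mass as well, we let the matter fields enter in the way that D3-brane positions do~\cite{DG}:
\begin{equation}
K=\K(\rho,x),\qquad\rho=T_b+T_b^*-\frac k3,\qquad x=T_s+T_s^*,
\label{KLVS}
\end{equation}
where
\begin{equation}
k=|\Phi|^2+|Z|^2-\frac{|Z|^4}{\Lambda^2}+|\Psi|^2+|\bar\Psi|^2 .
\end{equation}
The LVS corresponds to
\begin{equation}
\K=-2\ln\Big(\V+\frac\xi2\Big),\qquad\V=\rho^{3/2}-x^{3/2},\qquad w(T)=w+ce^{-aT_s}.
\end{equation}
Now $G$ contains the Heisenberg symmetry~\cite{GMO} $\Phi\to\Phi+\epsilon$, $T_b\to T_b+\epsilon^*\Phi/3+|\epsilon|^2/6$. We show in the appendix that the $F$-term potential is exactly
\begin{equation}
V=V_{\rm LVS}(\rho,T_s;\omega)+\Omega\,k^{i\bar j}W_i\overline{W_j},\qquad
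\Omega=-\frac{3e^{\K}}{\K_\rho}\simeq\V^{-4/3}.
\label{exact}
\end{equation}
Here $i,j$ run over the matter fields, and $V_{\rm LVS}$ is the potential without matter, with its constant superpotential replaced by $\omega=W-ce^{-aT_s}$.

On the valley $\omega=w+\mu Z$ and $W_\Phi=0$, so $\Phi$ disappears from (\ref{exact}). This is true for any function $\K(\rho,x)$, and hence to all orders in $1/\V$. Off the valley, the second term reproduces (\ref{waterfall}). Canonical normalization rescales $\kappa$ and $\lambda$ by a common factor $1+{\cal O}(1/\V)$ and leaves $\theta$ unchanged.

The field $Z$ provides the uplift $U=\Omega\mu^2$, part of which is released at the end of inflation, much as in brane inflation~\cite{KKLMMT}. Let $\V_0$ and $\E$ be the volume and the uplift energy in the present Minkowski vacuum, and let $s=\ln(\V/\V_0)$. To leading order in $1/\V$ and $1/ax$, the appendix gives during inflation
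\begin{equation}
V(s)=\E\Big[(1+\theta^2)e^{-4s/3}-\Big(1+\frac53s\Big)e^{-3s}\Big],\qquad
\E=\frac{27\xi}{20\,ax}\frac{w^2}{\V_0^3}.
\label{Vs}
\end{equation}
The stationary condition is
\begin{equation}
1+\theta^2=\Big(1+\frac{15}4s\Big)e^{-5s/3}.
\label{stat}
\end{equation}
The canonical modulus is $\sqrt{2/3}\,s$, and at a solution of (\ref{stat}) we find
\begin{equation}
V_0=\frac{25}{12}\,s\,e^{-3s}\E,\qquad
\frac U{V_0}=\frac{12+45s}{25s},\qquad
\frac{m_{T_b}^2}{H^2}=\frac{6(1-3s)}s .
\label{infl}
\end{equation}
The right-hand side of (\ref{stat}) rises from unity at $s=0$ to its maximum at $s=1/3$. A de Sitter minimum therefore exists if and only if
\begin{equation}
\frac\lambda\kappa<\Big(\frac94e^{-5/9}-1\Big)^{1/2}\simeq0.54 .
\label{bound}
\end{equation}
The requirement $H\lesssim m_{T_b}$~\cite{KL} usually relates two independent scales. Here it reduces to (\ref{bound}), which does not involve $\V_0$, $w$ or $\xi$.

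The modulus must also survive the waterfall. The barrier of the final potential, given by (\ref{Vs}) with $\theta=0$, lies at $s\simeq0.87$ and has height $0.133\,\E$. For $\theta\le1/3$ we have $s\le0.062$, $V_0\le0.107\,\E$ and $m_{T_b}\gtrsim9H$. The total energy density decreases with time, and the other contributions to it are non-negative, up to the small soft terms. The homogeneous modulus therefore cannot cross the barrier.

The soft terms of the waterfall fields, derived in the appendix, are
\begin{equation}
m_s^2=0,\qquad A=-\frac{3V_0+U}{6m_{3/2}} .
\label{ALVS}
\end{equation}
This allows a direct comparison with the conventional model. Suppose we use the superpotential (\ref{conv}) with the same $\K$, and with the quartic term acting on $Z'$. Then $\omega$ contains $gM^2\Phi'$, and (\ref{exact}) gives the tree-level tadpole $Af\Phi'+{\rm c.c.}$ in canonical variables, where $f^2=\Omega g^2M^4$. The modulus potential is again (\ref{Vs}), with $f^2=\theta^2\E e^{-4s/3}$. For small $\theta$ one finds $\zeta=-9\xi/(40\,ax)$, which is of the most favorable size $1/\ln\V$ found in Ref.~\cite{HJT}.

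The slope of this tadpole is $\sqrt2|A|f$. Dividing it by the total slope $V_0^{3/2}/(2\pi\sqrt{3A_s})$ allowed by the CMB normalization gives
\begin{equation}
R_{\rm conv}=\frac{\pi\sqrt{6A_s}}{3m_{3/2}}\Big(3+\frac U{V_0}\Big)\frac f{\sqrt{V_0}}
\;>\;\frac{1.5\times10^{15}\GeV}{m_{3/2}} .
\label{Rconv}
\end{equation}
For the inequality, note that $U/V_0$ and $f^2/V_0=\frac{12}{25}\big[\frac{15}4-(e^{5s/3}-1)/s\big]$ both decrease with $s$, and equal $3.24$ and $0.73$ at $s=1/3$. In this set-up the conventional tadpole must therefore be cancelled against other terms whenever $m_{3/2}\lesssim10^{15}$\,GeV, for any choice of the inflation scale.

As a numerical example for our model, take $\kappa=0.02$, $\theta=1/3$ and $N_e=50$, with $w=1$, $a=2\pi$ and $\xi=12$, so that $ax\simeq21$. Equations (\ref{obs}), (\ref{Vs}) and (\ref{infl}), with $g_e^2=\lambda^2U/V_0$, give
\begin{equation}
\V_0\simeq1.5\times10^4,\qquad m_{3/2}\simeq1.7\times10^{14}\GeV,\qquad H\simeq2.3\times10^{11}\GeV,
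\end{equation}
which corresponds to $|c|$ of order unity. We find $|A|\simeq2\times10^9$\,GeV, so that $R\lesssim2\times10^{-3}$ for $L\le16$. The conventional model at the same scales has $R_{\rm conv}\simeq20$.

With $m_s=0$ the spectral index is $n_s\simeq1-1/N_e=0.98$, which is two to three standard deviations above the measured values. The symmetry $G$ permits a factor $1-\delta/\V$ in the metric of the waterfall fields alone. This correction vanishes on the valley, and its contribution to $A$ is only of order $\delta\,m_{3/2}/\V$. Using $|F^{T_b}|\simeq\rho\,m_{3/2}$, it gives
\begin{equation}
m_s^2=|F^{T_b}|^2\,\partial_\rho^2\big(\delta\rho^{-3/2}\big)=\frac{15}4\,\delta\,\frac{m_{3/2}^2}{\V},
\end{equation}
as for local matter fields in Ref.~\cite{BCKMQ}. Since $m_{3/2}/\sqrt\V\simeq10^{12}$\,GeV in our example, a positive $\delta$ somewhat below unity satisfies (\ref{tilt}).

Our assumption on threshold corrections is a real restriction in the LVS, because $|A|\ll m_{3/2}$. It requires the cutoff of the waterfall loop to scale as $\V^{-1/3}$, like the waterfall mass at fixed unnormalized $\Phi$ times $\rho^{1/2}$, so that the no-scale structure is preserved. Otherwise $L|A|$ in (\ref{R}) is replaced by a quantity of order $m_{3/2}$, and the example would need $m_{3/2}\ll m_*$. The tree-level results and the shift-symmetric model do not depend on this point.

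\section{Discussion and Conclusions}

The mechanism ties inflation to SUSY breaking, so it needs a heavy gravitino. The red tilt in (\ref{obs}) requires $\phi_*$ to lie well above the critical value, which means $\kappa\gg M/M_P$. The vacuum has $3m_{3/2}^2\ge\kappa^2M^4$, because $|F_\Phi|=\kappa M^2$ there. Together these imply $m_{3/2}\gtrsim10^{10}$\,GeV. The model does not address a gravitino near $100$\,TeV, for which one must turn to other constructions such as Ref.~\cite{KKNY}.

We have worked in four-dimensional supergravity and have assumed the symmetry $G$ at the cutoff. We have not given a global string compactification that realizes it. Nor have we specified the visible sector. Reheating, the fate of the lightest superparticle and, in the LVS, the dark radiation from modulus decay depend on that choice.

To summarize, the tadpole of hybrid inflation disappears at tree level when the hidden sector couples to only one of the two singlets and the waterfall fields couple to both. This replaces the tuning of Ref.~\cite{HJT} by a symmetry, and their $1/\V$ suppression by an exact zero that survives moduli stabilization. The remaining tadpole carries the same loop factor as the slope that drives the inflaton. With a shift symmetry and CP it vanishes to all orders, and the measured spectral index then points to a gravitino mass near $10^{12}$\,GeV.

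\appendix
\section{Scalar potential in the LVS}

We first derive (\ref{exact}). Denote the matter fields by $\chi^i$, and introduce the one-forms $e^\rho=dT_b-k_i\,d\chi^i/3$ and $e^x=dT_s$. With $Y=-\K_\rho/3$ and $p,q\in\{\rho,x\}$, the K\"ahler metric of (\ref{KLVS}) is
\begin{equation}
ds^2=\K_{pq}\,e^p\bar e^q+Yk_{i\bar j}\,d\chi^id\bar\chi^{\bar j}.
\label{metric}
\end{equation}
Since $W$ does not depend on $T_b$, its covariant derivative is
\begin{equation}
DW=\K_\rho W\,e^\rho+(W_{T_s}+\K_xW)\,e^x+W_i\,d\chi^i .
\end{equation}
The metric is block diagonal in this basis, so
\begin{equation}
V=e^{\K}\big(\K^{pq}D_pW\overline{D_qW}-3|W|^2\big)+\frac{e^{\K}}Y\,k^{i\bar j}W_i\overline{W_j},
\end{equation}
which is (\ref{exact}). We also have ${\rm Re}\,e^\rho=d\rho/2$, while ${\rm Im}\,e^\rho$ does not involve the radial motion of $\Phi$. The inflaton therefore has no kinetic mixing with the moduli. The canonical matter fields are $\sqrt Y\chi^i$, the Yukawa couplings are rescaled by $e^{\K/2}Y^{-3/2}$, and $\mu$ is rescaled by $\sqrt\Omega$.

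At large volume, with ${\rm Im}\,T_s$ at its minimum, $V_{\rm LVS}$ takes the standard form~\cite{LVS,HJT}
\begin{equation}
V_{\rm LVS}=\frac{2\sqrt x}{3\V}\Big(a|c|e^{-ax/2}-\frac{3\sqrt x\,|\omega|}{2\V}\Big)^2
+\frac{3|\omega|^2}{4\V^3}\big(\xi-2x^{3/2}\big).
\label{VLVS}
\end{equation}
For $ax\gg1$, minimizing over $x$ sets the square to zero at leading order, so that $dx/d\ln\V=2/a$. Expanding the second term about the volume $\V_1$ at which it vanishes gives
\begin{equation}
V_{\rm LVS}=-\frac C{\V^3}\ln\frac\V{\V_1},\qquad C=\frac{9\xi w^2}{4\,ax},
\end{equation}
up to relative corrections of order $1/ax$. Now add the vacuum uplift $\E(\V_0/\V)^{4/3}$ and write $y=\ln(\V_0/\V_1)$. The conditions $V=0$ and $\partial_\V V=0$ at $\V_0$ read
\begin{equation}
\E=\frac{Cy}{\V_0^3},\qquad\frac43\E=\frac{C(3y-1)}{\V_0^3}.
\end{equation}
Hence $y=3/5$ and $\E=3C/5\V_0^3$. Multiplying the uplift by $1+\theta^2$ gives (\ref{Vs}).

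Finally we compute the soft terms. At fixed $\rho$, the only term in (\ref{exact}) proportional to $|\Psi|^2+|\bar\Psi|^2$ has coefficient $\Omega\kappa^2|\Phi|^2$. After normalization this equals the squared fermion mass, so $m_s^2=0$. The dependence of $\omega$ on $-\kappa\Phi\Psi\bar\Psi$ gives
\begin{equation}
A=e^{-\K/2}\,\partial_\omega V_{\rm LVS}.
\end{equation}
To evaluate it, note that (\ref{VLVS}) is homogeneous of degree $-1$ in $(\V,|\omega|)$ at fixed $x$. For real $w$ this implies
\begin{equation}
\V\,\partial_\V V_{\rm LVS}+2w\,\partial_\omega V_{\rm LVS}=-V_{\rm LVS}.
\end{equation}
At the inflationary minimum, $V_{\rm LVS}=V_0-U$ and $\V\,\partial_\V V_{\rm LVS}=4U/3$. Therefore $2w\,\partial_\omega V_{\rm LVS}=-(V_0+U/3)$, and $m_{3/2}=w/\V$ yields (\ref{ALVS}).

\end{document}
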